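\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{a4wide}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{Yud}{Yudovich's Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Orbital stability of exact Euler flows in a disk]
{A short proof of the orbital stability of a class of exact Euler flows in a disk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
G. Wang proved that a three-dimensional family of steady Euler flows in a disk,
which contains the truncated Lamb dipole, is orbitally stable in the $L^p$ norm
of the vorticity for every $1<p<\infty$. We give a short direct proof, based on
a truncation of the vorticity and on the Dirichlet spectrum of the disk. It needs
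no compactness argument, no rearrangement inequalities and no constrained
eigenvalue problem, and it yields a H\"older stability estimate for every $p$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main result}\label{sec1}

Since the work of Arnold \cite{A}, conservation laws have been the main tool for
proving nonlinear stability of plane ideal flows. When the vorticity is measured
in $L^2$, energy and enstrophy often give the required estimate directly. For
other $L^p$ norms one usually turns to Burton's theory \cite{B}, which combines
variational problems on rearrangement classes with a compactness argument. In
this paper we revisit a stability theorem of Wang \cite{W} that was obtained in
the second way, and we prove it, for every $p$, in the first.

Let $D\subset\mathbb R^2$ be the open unit disk, with polar coordinates
$(r,\theta)$. We write $\|\cdot\|_p$ for the norm of $L^p(D)$ and
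$\langle u,v\rangle=\int_Duv\,d\mathbf x$. The vorticity of an ideal fluid
confined to $D$ obeys
\begin{equation}\label{vor}
\partial_t\omega+\nabla^\perp\mathcal G\omega\cdot\nabla\omega=0,
\qquad t\in\mathbb R,\ \mathbf x\in D,
\end{equation}
where $\nabla^\perp=(\partial_{x_2},-\partial_{x_1})$ and
$\mathcal G=(-\Delta)^{-1}$ with zero boundary values. The circulation, the
moment of impulse, the energy and the enstrophy are
\[
\Gamma(v)=\int_Dv\,d\mathbf x,\qquad
I(v)=\int_D|\mathbf x|^2v\,d\mathbf x,\qquad
E(v)=\frac12\langle v,\mathcal Gv\rangle,\qquad
Z(v)=\|v\|_2^2.
\]
The solutions we consider are those given by the following classical result
(see \cite{Y}, and also \cite{B,MP}).

\begin{Yud}
Each $\omega_0\in L^\infty(D)$ is the initial value of exactly one
distributional solution $\omega$ of \eqref{vor} in
$L^\infty(\mathbb R\times D)\cap C(\mathbb R;L^1(D))$. For all $t$, the function
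$\omega_t:=\omega(t,\cdot)$ has the same energy and the same distribution
function as $\omega_0$.
\end{Yud}

Let $J_n$ be the Bessel function of the first kind of order $n$, let $j_{n,k}$
be its $k$-th positive zero, and put $j=j_{1,1}$. Set
\[
\phi=J_0(jr),\qquad
\mathbf E={\rm span}\{J_1(jr)\cos\theta,\ J_1(jr)\sin\theta\},\qquad
\mathbf V=\mathbb R\phi\oplus\mathbf E.
\]
An element of $\mathbf V$ is an affine function of its stream function (see
Lemma \ref{lemphi}), and is therefore a steady solution of \eqref{vor}. The
nonzero elements of $\mathbf E$ are the truncated Lamb dipoles. The rotational
orbit of $\bar\omega\in\mathbf V$ is denoted by
\[
\mathcal O_{\bar\omega}=\{\bar\omega(r,\theta+\beta)\mid\beta\in\mathbb R\}.
\]

We shall prove the following theorem.

\begin{theorem}\label{thmmain}
Let $1<p<\infty$ and $\bar\omega\in\mathbf V$, and put
$\gamma=\min\{\frac14,\frac1{2p}\}$. There is a constant $C>0$, depending only on
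$p$ and $\bar\omega$, such that every Yudovich solution of \eqref{vor} with
$\|\omega_0-\bar\omega\|_p\le1$ satisfies
\begin{equation}\label{est}
\min_{\tilde\omega\in\mathcal O_{\bar\omega}}\|\omega_t-\tilde\omega\|_p
\le C\|\omega_0-\bar\omega\|_p^{\gamma}\qquad\forall\,t\in\mathbb R.
\end{equation}
In particular, for each $\varepsilon>0$ there is $\delta>0$ such that, whenever
$\omega_0\in L^\infty(D)$ and $\|\omega_0-\bar\omega\|_p<\delta$, the
$L^p$ distance from $\omega_t$ to $\mathcal O_{\bar\omega}$ is less than
$\varepsilon$ at all times.
\end{theorem}

The last sentence is the main theorem of \cite{W} (Theorem 1.2 there). Note that
$C$ does not depend on $\|\omega_0\|_\infty$.

\begin{remark}
In \cite{W} the stability is also established for arbitrary maps
$\mathbb R\to L^p(D)$ that preserve the energy and the distribution function,
and $\mathcal O_{\bar\omega}$ is characterized as a set of energy maximizers.
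Both statements are recovered in Section \ref{sec5}, which is not needed for
Theorem \ref{thmmain}.
\end{remark}

We know of three earlier treatments of this problem.
\begin{itemize}
\item[(1)] The original proof \cite{W} starts from the solution, due to Greco and
Lucia \cite{GL}, of an eigenvalue problem for mean-zero functions with constant
boundary values. A variational argument turns this into an energy-enstrophy
inequality. The orbits in $\mathbf V$ are then separated by computing quadratic
and cubic Bessel integrals. Stability follows from Burton's compactness method,
in which the solution is compared with a ``follower'' in the rearrangement class
of $\bar\omega$.
\item[(2)] F. Wang, G. Wang and Zuo \cite{WWZ} treated a larger class of flows
and saw that the orbits are separated more easily by $I$. Their proof still rests
on the constrained eigenvalue problem and on a Burton-type criterion.
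\item[(3)] F. Wang and G. Wang \cite{WW} gave a direct proof for $p=2$, using
$E$, $Z$, $I$, the result of \cite{GL}, and a rotating frame to reduce to zero
circulation. They obtained \eqref{est} with exponent $1$ for nonradial
$\bar\omega$ and $1/2$ for radial $\bar\omega$, and remarked that an estimate in
other $L^p$ norms seemed difficult. For $p=2$ their exponents are better than
ours, which we have not tried to optimize.
\end{itemize}

Our proof is closest to \cite{WW}, and the use of $I$ and $Z$ to determine the
orbit is taken from \cite{WWZ,WW}. The simplification comes from two
observations.

First, the quadratic form $Z-2j^2E$ has just one negative direction, the first
Dirichlet eigenfunction. The component in that direction can be removed by
subtracting a multiple of $\phi$, and this changes the form only by a multiple
of the circulation. We thus get a coercive energy-enstrophy inequality in a few
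lines, for any circulation. It replaces the constrained eigenvalue problem, the
variational argument and the rotating frame.

Second, if the solution is truncated at the height $\|\bar\omega\|_\infty$, then
the $L^p$ norm of the discarded part is constant in time and no larger than the
initial error. The truncated function is bounded, so it can be estimated in
$L^2$ whatever $p$ is. This replaces the follower, the rearrangement lemmas and
the compactness argument.

Both devices have precedents. Eliminating a single negative direction by means
of a constraint is familiar from the stability theory of solitary waves
\cite{We}. A cut-off of the vorticity was used by Choi and Lim \cite{CL} for
monotone radial vortices, and cut-off Casimirs appear in the $L^2$ theory on the
torus \cite{E,WWZhu}.

Section \ref{sec2} collects some elementary facts. The energy-enstrophy
inequality is proved in Section \ref{sec3} and Theorem \ref{thmmain} in Section
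\ref{sec4}. Section \ref{sec5} deals with more general perturbations.

\section{Preliminaries}\label{sec2}

We use two textbook facts.
\begin{itemize}
\item[(F1)] For $1<p<\infty$, the operator $\mathcal G$ is bounded from $L^p(D)$
to $W^{2,p}(D)\subset L^\infty(D)$. It is symmetric and commutes with rotations.
Since $E(u)-E(v)=\frac12\langle u-v,\mathcal G(u+v)\rangle$, the functional $E$,
like $\Gamma$ and $I$, is Lipschitz on bounded subsets of $L^p(D)$.
\item[(F2)] The Dirichlet eigenfunctions of $-\Delta$ form an orthogonal basis of
$L^2(D)$. The lowest eigenvalue is $j_{0,1}^2$, with eigenspace spanned by
$e_1=J_0(j_{0,1}r)$. The next one is $j^2$, with eigenspace $\mathbf E$. All the
others are at least $j_{2,1}^2>j^2$. See \cite[Chapter V]{CH}.
\end{itemize}
Note that radial functions are orthogonal to $\mathbf E$, so $\Gamma$ and $I$
vanish on $\mathbf E$. Define
\[
\mathcal Lv=v-j^2\mathcal Gv,\qquad
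Q(v)=\langle v,\mathcal Lv\rangle=Z(v)-2j^2E(v).
\]

\begin{lemma}\label{lemphi}
\begin{itemize}
\item[(1)] If $u=a\phi+\xi$ with $a\in\mathbb R$ and $\xi\in\mathbf E$, then
$\Gamma(u)=0$ and $\mathcal Lu$ is the constant $aJ_0(j)$. Hence $Q(u)=0$.
\item[(2)] $\langle\phi,e_1\rangle>0$ and $I(\phi)<0$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $-\Delta\phi=j^2\phi$, and $\phi'(r)=-jJ_1(jr)$ is negative on $(0,1)$
and zero at $r=1$. The divergence theorem gives $\Gamma(\phi)=0$. Since
$\phi-J_0(j)$ vanishes on $\partial D$, it equals $j^2\mathcal G\phi$, that is,
$\mathcal L\phi=J_0(j)$. As $\mathcal L$ and $\Gamma$ vanish on $\mathbf E$, (1)
follows.

Being strictly decreasing with mean zero, $\phi$ changes sign at a single radius
$r_0$. For any strictly decreasing function $f(r)$ on $[0,1]$ we therefore have
$\langle\phi,f\rangle=\langle\phi,f-f(r_0)\rangle>0$. Take $f=e_1$, which
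decreases because $j_{0,1}<j$, and then $f=-r^2$.
\end{proof}

The next lemma is classical. We include a proof valid for weak solutions.

\begin{lemma}\label{lemI}
$\Gamma$ and $I$ are constant along every Yudovich solution.
\end{lemma}

\begin{proof}
For $\Gamma$ this follows from the conservation of the distribution function.
Put $\psi_t=\mathcal G\omega_t\in C^1(\bar D)$. Since $\omega\nabla^\perp\psi$ is
bounded, the weak form of \eqref{vor} extends by density to test functions in
$H^1_0(D)$. Testing with $1-|\mathbf x|^2$ gives
\[
I(\omega_t)-I(\omega_0)=2\int_0^t\langle\omega_s,\partial_\theta\psi_s\rangle\,ds.
\]
By (F1), $\beta\mapsto\langle\omega_s,\psi_s(r,\theta+\beta)\rangle$ is an even
function. Its derivative at $0$, which is the integrand, is therefore zero.
\end{proof}

\section{An energy-enstrophy inequality}\label{sec3}

Put $\kappa=1-j^2/j_{2,1}^2>0$.

\begin{proposition}\label{prop}
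Given $v\in L^2(D)$, let $a=\langle v,e_1\rangle/\langle\phi,e_1\rangle$, let
$\xi$ be the orthogonal projection of $v$ onto $\mathbf E$, and let
$u=a\phi+\xi\in\mathbf V$. Then
\begin{equation}\label{ee}
\kappa\|v-u\|_2^2\le Q(v)-2aJ_0(j)\Gamma(v).
\end{equation}
\end{proposition}

\begin{proof}
By the choice of $a$ and $\xi$, the function $w=v-u$ is orthogonal to $e_1$ and
to $\mathbf E$. So $Q(w)\ge\kappa\|w\|_2^2$ by (F2). By Lemma \ref{lemphi}(1),
\[
Q(v)=Q(u)+2\langle w,\mathcal Lu\rangle+Q(w)=2aJ_0(j)\Gamma(w)+Q(w),
\]
and $\Gamma(w)=\Gamma(v)$.
\end{proof}

\section{Proof of Theorem \ref{thmmain}}\label{sec4}

Write $\bar\omega=\bar a\phi+\bar\xi$ with $\bar\xi\in\mathbf E$. Put
$M=\|\bar\omega\|_\infty$ and $\sigma=\|\omega_0-\bar\omega\|_p\le1$, and fix
$t\in\mathbb R$. The letter $C$ stands for constants depending only on $p$ and
$\bar\omega$.

\medskip
\noindent\emph{Step 1: truncation.}
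Let $T(s)=\max\{-M,\min\{s,M\}\}$, and set $v_0=T(\omega_0)$ and $v=T(\omega_t)$.
Since $|\bar\omega|\le M$, the value of $v_0$ lies between those of $\omega_0$
and $\bar\omega$ at every point. So both $\|\omega_0-v_0\|_p$ and
$\|v_0-\bar\omega\|_p$ are at most $\sigma$. As $\omega_t$ and $\omega_0$ have
the same distribution function,
\begin{equation}\label{trunc}
\|\omega_t-v\|_p=\|\omega_0-v_0\|_p\le\sigma.
\end{equation}
We claim that
\begin{equation}\label{almost}
|F(v)-F(\bar\omega)|\le C\sigma\qquad\text{for }F=\Gamma,\ I,\ E,\ Z.
\end{equation}
The first three functionals are conserved, and Lipschitz on bounded subsets of
$L^p(D)$, so
\[
|F(v)-F(\bar\omega)|\le|F(v)-F(\omega_t)|+|F(\omega_0)-F(\bar\omega)|\le C\sigma.
\]
For the last one, $Z(v)=Z(v_0)$ and
$|Z(v_0)-Z(\bar\omega)|\le2M\|v_0-\bar\omega\|_1\le C\sigma$.

\medskip
\noindent\emph{Step 2: $v$ is close to $\mathbf V$.}
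Let $u=a\phi+\xi$ be associated with $v$ as in Proposition \ref{prop}. Since
$|v|\le M$, we have $|a|+\|\xi\|_2\le C$. Since
$Q(\bar\omega)=\Gamma(\bar\omega)=0$, it follows from \eqref{almost} that the
right-hand side of \eqref{ee} is at most $C\sigma$. Thus
\begin{equation}\label{near}
\|v-u\|_2\le C\sigma^{1/2}.
\end{equation}

\medskip
\noindent\emph{Step 3: $u$ is close to $\mathcal O_{\bar\omega}$.}
By \eqref{almost} and \eqref{near},
\begin{align}
|a-\bar a|\,|I(\phi)|&=|I(u)-I(\bar\omega)|\le C\sigma^{1/2},\label{usei}\\
\left|(a^2-\bar a^2)\|\phi\|_2^2+\|\xi\|_2^2-\|\bar\xi\|_2^2\right|
&=|Z(u)-Z(\bar\omega)|\le C\sigma^{1/2}.\label{usez}
\end{align}
As $I(\phi)\ne0$, we get $|a-\bar a|\le C\sigma^{1/2}$, and then
$\bigl|\|\xi\|_2^2-\|\bar\xi\|_2^2\bigr|\le C\sigma^{1/2}$. Rotations act
transitively on each circle about the origin in the plane $\mathbf E$, so some
rotation $\tilde\xi$ of $\bar\xi$ satisfies
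\[
\|\xi-\tilde\xi\|_2=\bigl|\|\xi\|_2-\|\bar\xi\|_2\bigr|
\le\bigl|\|\xi\|_2^2-\|\bar\xi\|_2^2\bigr|^{1/2}\le C\sigma^{1/4}.
\]
The function $\tilde\omega=\bar a\phi+\tilde\xi$ belongs to
$\mathcal O_{\bar\omega}$, and by \eqref{near} it satisfies
$\|v-\tilde\omega\|_2\le C\sigma^{1/4}$.

\medskip
\noindent\emph{Step 4: return to $L^p$.}
If $p\le2$, then $\|v-\tilde\omega\|_p\le C\|v-\tilde\omega\|_2$. If $p>2$, then
$\|v-\tilde\omega\|_p\le(2M)^{1-2/p}\|v-\tilde\omega\|_2^{2/p}$, because
$|v-\tilde\omega|\le2M$. In both cases $\|v-\tilde\omega\|_p\le C\sigma^\gamma$,
and adding \eqref{trunc} gives \eqref{est}. The last assertion of the theorem
follows with $\delta=\min\{1,(\varepsilon/C)^{1/\gamma}\}$. \qed

\section{More general perturbations}\label{sec5}

Following \cite{W}, we call $\zeta:\mathbb R\to L^p(D)$ \emph{admissible} if
$\zeta(t)$ has the same energy and the same distribution function as $\zeta(0)$
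for all $t$. Such a map need not preserve $I$. The cubic Casimir can be used
instead, as in \cite[Section 4]{W}. The next lemma is equivalent to the
computation made there, and we derive it by integration by parts.

\begin{lemma}\label{lemcub}
Let $u=a\phi+\xi$ with $\xi\in\mathbf E$, and let $N(u)=Z(u)/Z(\phi)$. Then
$a^2\le N(u)$ and
\[
\int_Du^3d\mathbf x=\frac12\left(3N(u)a-a^3\right)\int_D\phi^3d\mathbf x.
\]
Moreover, $\int_D\phi^3d\mathbf x>0$.
\end{lemma}

\begin{proof}
Since $\partial_{x_1}\phi=-jJ_1(jr)\cos\theta$, we may assume after a rotation
that $\xi=b\,\partial_{x_1}\phi$. For $k=0,1$, radial symmetry and
$\phi'(1)=0$ give
\[
\int_D\phi^k(\partial_{x_1}\phi)^2d\mathbf x
=\frac12\int_D\phi^k|\nabla\phi|^2d\mathbf x
=\frac{j^2}{2(k+1)}\int_D\phi^{k+2}d\mathbf x.
\]
Terms odd in $x_1$ integrate to zero. Hence $N(u)=a^2+\frac12j^2b^2$ and
$\int_Du^3d\mathbf x=(a^3+\frac34j^2ab^2)\int_D\phi^3d\mathbf x$. Eliminating $b$
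gives the formula. Finally, $g=-r\phi'$ is positive on $(0,1)$, with
$g'=j^2r\phi$, $g(1)=0$ and $g=O(r^2)$. Therefore
\[
\frac{j^4}2\int_D\phi^3d\mathbf x=j^2\int_D\phi|\nabla\phi|^2d\mathbf x
=2\pi\int_0^1\frac{g^2g'}{r^2}\,dr=\frac{4\pi}3\int_0^1\frac{g^3}{r^3}\,dr>0.
\qedhere
\]
\end{proof}

\begin{theorem}\label{thmadm}
Let $p$, $\bar\omega$ and $\gamma$ be as in Theorem \ref{thmmain}. There is
$C>0$, depending only on $p$ and $\bar\omega$, such that every admissible map
with $\sigma:=\|\zeta(0)-\bar\omega\|_p\le1$ satisfies
\[
\min_{\tilde\omega\in\mathcal O_{\bar\omega}}\|\zeta(t)-\tilde\omega\|_p
\le C\sigma^{\gamma/3}\qquad\forall\,t\in\mathbb R.
\]
\end{theorem}

\begin{proof}
Follow Section \ref{sec4} with $\zeta(t)$ in place of $\omega_t$. The conservation
of $I$ was needed only for \eqref{usei}, so we need another bound for
$a-\bar a$.

The functions $v$ and $v_0$ have the same cubic integral, and
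$u,v,v_0,\bar\omega$ are bounded by $C$. By \eqref{near} and
$\|v_0-\bar\omega\|_p\le\sigma$, the cubic integrals of $u$ and $\bar\omega$
differ by at most $C\sigma^{1/2}$. By \eqref{usez}, so do $N(u)$ and
$N(\bar\omega)$. Let $N$ be the larger of these two numbers. Then
$3N\ge\frac32(a^2+\bar a^2)$, and Lemma \ref{lemcub} gives
\[
C\sigma^{1/2}\ge\left|(3Na-a^3)-(3N\bar a-\bar a^3)\right|
=|a-\bar a|\,(3N-a^2-a\bar a-\bar a^2)\ge\frac12|a-\bar a|^3.
\]
Thus $|a-\bar a|\le C\sigma^{1/6}$. The rest of Step 3 now yields
$\|v-\tilde\omega\|_2\le C\sigma^{1/12}$, and Step 4 completes the proof.
\end{proof}

Rotating $\zeta$ shows that the same $C$ serves for all points of
$\mathcal O_{\bar\omega}$. So Theorem \ref{thmadm} contains
\cite[Theorem 5.2]{W}.

\begin{remark}
The variational characterization \cite[Theorem 1.5]{W} also follows. Suppose that
$v$ has the same distribution function as $\bar\omega$. Then $\Gamma(v)=0$ and
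$Z(v)=Z(\bar\omega)$, so \eqref{ee} gives $E(v)\le E(\bar\omega)$. If equality
holds, the map equal to $\bar\omega$ at $t=0$ and to $v$ at all other times is
admissible with $\sigma=0$, whence $v\in\mathcal O_{\bar\omega}$. As $E$ is
invariant under rotations, the maximizers of $E$ among the rearrangements of
$\bar\omega$ are precisely the elements of $\mathcal O_{\bar\omega}$.
\end{remark}

\end{document}
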